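# The black hole spin structure at every post-Minkowskian order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoude, Haddad and Helset constrained the gravitational Compton amplitude by requiring the second post-Minkowskian (2PM) amplitude to depend on spin through a restricted set of structures, a property also known as spin-shift symmetry. We compute the amplitude of a spinning black-hole probe in Kerr in closed form at every PM order. The result holds for arbitrary spin orientations, to all orders in the background spin, and through fourth order in the probe spin. It is manifestly shift symmetric, so the symmetry, previously seen through 3PM at this spin order, holds to all orders in Newton's constant. We also show that imposing the symmetry at 3PM fixes the quartic contact term left free at 2PM. The derivation uses a single master equation for massive fields of spins 0, 1 and 2.

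## 1 Introduction

Gravitational-wave astronomy requires accurate predictions for the motion of spinning black holes. Scattering amplitudes supply them order by order in Newton's constant $G$. The 1PM problem is solved for all spins [1, 2]. The minimal three-point and Compton amplitudes of ref. [3] give the 2PM dynamics through fourth order in spin [2, 4]. At higher spin the Compton amplitude has a spurious pole, and removing it leaves contact terms undetermined.

Aoude, Haddad and Helset [5] removed the pole and constrained the contact terms with their *black hole spin structure assumption*. It requires $(q\cdot a_i)(q\cdot a_j)$ and $q^2a_i\cdot a_j$ to enter the 2PM amplitude only through their difference. Equivalently, the amplitude is invariant under $a_i^\mu\to a_i^\mu+\xi q^\mu$ [6]. At fourth order in spin one coefficient, $d_0^{(4)}$, survives this condition. The 2PM amplitude was later obtained to all orders in both spins [7, 8]. Matching to the Teukolsky equation supports the symmetry through fourth order in spin and is in tension with it at fifth order [9].

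The symmetry is not confined to one loop. It was found at 3PM in both probe limits, through fourth order in spin [10, 11]. Its origin and its fate at higher orders have remained open [12, 13]. For generic orientations, the radial action is known to all orders in $G$ at linear order in the probe spin [14], and there it is shift symmetric [12]. Aligned spins have been treated at quadratic order [15]. Explicit generic-spin observables reach total spin order four at 3PM, three at 4PM and two at 5PM [16]. Spin-resummed 3PM results appear in ref. [17].

In this paper we obtain three results.

1. We give the probe amplitude at every PM order, through fourth order in the probe spin and to all orders in the background spin, in eqs. (4.6) and (4.8).
2. We prove that it obeys the black hole spin structure assumption at every PM order.
3. We show that the assumption at 3PM forces $d_0^{(4)}=0$.

Our method is to take the classical limit of wave scattering for massive fields of spin $s=0,1,2$. Separation of variables in Kerr is known for the Proca field [18]. It was recently achieved for the Fierz–Pauli field by Dias and Santos [19]; see also refs. [20, 21]. We claim no novelty for separability. The classical limit needs an equation that is uniform in $s$, so we derive one independently of those works.

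Section 2 defines the probe and our variables. Section 3 derives the master equation, and Section 4 extracts the amplitude. Section 5 treats the contact term, and we conclude in Section 6.

## 2 Variables for a spinning probe in Kerr

Body 1 is the probe, with mass $m\equiv m_1$. Body 2 is a Kerr black hole at rest, with $M=Gm_2$. We use the mostly minus metric and write $\omega=v_1\cdot v_2$ and $\beta=\sqrt{\omega^2-1}$. The probe moves along the unit vector $\mathbf n$, and $\mathbf b$ is the covariant impact parameter from body 2 to body 1. The rest-frame ring radii are $\mathbf a_i$, with $a_{i\parallel}=\mathbf n\cdot\mathbf a_i$.

Write the S-matrix as $e^{iN}$ [22]. The classical limit of $N$ is the radial action, or eikonal. The amplitude with iterations removed is [11, 12]

$$\mathcal M=4m_1m_2\beta\int d^2b\,e^{-i\mathbf q\cdot\mathbf b}N. \tag{2.1}$$

Define

$$X_i=\mathbf q\cdot(\mathbf n\times\mathbf a_i),\qquad Y_i=|\mathbf q|\,a_{i\parallel}. \tag{2.2}$$

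Then $(q\cdot a_i)^2-q^2a_i^2=-X_i^2-Y_i^2$ and $(q\cdot a_1)(q\cdot a_2)-q^2a_1\cdot a_2=-X_1X_2-\omega Y_1Y_2$. The assumption of ref. [5] says that spin enters only through $X_i$ and $Y_i$. In position space it reads [12]

$$\nabla_{\mathbf b}\cdot\nabla_{\mathbf a_i}N=0,\qquad i=1,2. \tag{2.3}$$

We define the probe as in refs. [10, 11], by interpolating between minimally coupled Klein–Gordon, Proca and Fierz–Pauli fields. The 35 symmetrized monomials of degree at most four in the spin operator $\mathbf S$ map bijectively to the $1+9+25$ matrix entries for $s=0,1,2$. These three fields therefore determine the classical dynamics through $\mathcal O(a_1^4)$. Their Compton amplitude is that of ref. [3], which has $d_0^{(4)}=0$ [5, 23].

On a Ricci-flat background, the three fields are the modes $e^{imx^5}$ of a massless scalar, a Maxwell field and a linearized metric $H_{AB}$ on Kerr$\,\times\,\mathbb R$. Set $\mathbf a\equiv\mathbf a_2$ and use outgoing Kerr–Schild coordinates,

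$$x^0=u+r,\qquad \mathbf x=r\mathbf n+\mathbf n\times\mathbf a,\qquad g_{AB}=\eta_{AB}-\frac{2Mr}{\Sigma}k_Ak_B. \tag{2.4}$$

Here $k=\partial_r=(1,\mathbf n,0)$, $y=\mathbf a\cdot\mathbf n$ and $\Sigma=r^2+y^2$. The vector $\mathbf n$ now labels a principal null ray. It becomes the direction of motion for an outgoing wave at infinity. We use the operators

$$E=i\partial_u,\quad t=i\partial_r,\quad \mathbf L=-i\mathbf n\times\partial_{\mathbf n},\quad \mathbf J=\mathbf L+\mathbf S,\quad \lambda=\mathbf n\cdot\mathbf S,$$

and write $p^2=E^2-m^2$.

Complete $k$ to a flat frame with $\ell=\frac12(1,-\mathbf n,0)$, two unit vectors $e_{1,2}$ orthogonal to $\mathbf n$, and $e_3=\partial_5$. For $s=0,1,2$, let $\Omega$ be respectively the scalar field, $F(k,e_i)$, and $\delta R(k,e_i,k,e_j)$. These are gauge invariant because $k$ is a repeated principal null direction. The last is traceless on solutions.

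We identify the span of the $e_i$ with $\mathbb R^3$ through $e_3\mapsto-\mathbf n$ and $\mathbf e_{1,2}\mapsto\mathbf n\times\mathbf e_{1,2}$. Then $\Omega$ takes values in the spin-$s$ representation. Our master field is

$$\Phi=t^{-s}\Omega. \tag{2.5}$$

We work with semiclassical waves, for which $E,t,\mathbf L,m\sim1/\hbar$ at fixed $s$. Operator statements are meant in the semiclassical pseudodifferential calculus [24], to all orders in $\hbar$, in the region $t\neq0$. Massive waves lie in this region because $t=k\cdot p_1>0$. An operator whose leading symbol is invertible there, such as $t$, has an inverse.

## 3 The master equation

In this section we show that, for $s=0,1,2$, the field equations are equivalent to

$$\mathcal D\Phi=0,\qquad \mathcal D=r\,g(t)\,r-2M\,t\,r\,t+t^{-2}\mathcal P(t). \tag{3.1}$$

The ingredients are

$$g(t)=t^2-2Et+m^2,\qquad \mathcal P(t)=\mathbf V^2-p^2Z^2,\qquad Z=\lambda+ty,$$

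$$\mathbf V=\mathbf W-t\mathbf J+t(E-t)\mathbf a,\qquad \mathbf W=E\lambda\,\mathbf n+m\,\mathbf n\times\mathbf S. \tag{3.2}$$

Expanding in $t$,

$$\mathcal P=\mathbf a^2t^4+2\mathbf a\cdot(\mathbf J-E\mathbf a)\,t^3+\mathcal Kt^2-2\mathcal Qt+m^2\mathbf S^2, \tag{3.3}$$

$$\mathcal K=(\mathbf J-E\mathbf a)^2-p^2y^2-2\mathbf a\cdot\mathbf W,\qquad \mathcal Q=\mathbf W\cdot(\mathbf J-E\mathbf a)+p^2\lambda y. \tag{3.4}$$

The coefficients in eq. (3.3) act only on $\mathbf n$ and on the spin, and Appendix A shows that they commute. They play the role of the Carter and Rüdiger charges discussed in ref. [12]. Generating commuting charges by shifting a Casimir, here the Pauli–Lubanski one, is the argument-shift idea of ref. [25].

We first verify eq. (3.1) for $M=0$, then for $m=0$. We then show that these two cases imply the general one.

### 3.1 Flat space

Take a plane wave with five-momentum $(E,\mathbf P)$, where $\mathbf P=(\mathbf p,m)$. On it $t$ has the value $t_p=E-\mathbf p\cdot\mathbf n$. For $s=1$, with temporal-gauge polarization $\boldsymbol\varepsilon\in\mathbb R^4$, the field $\Phi$ is proportional to

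$$\boldsymbol\varepsilon+(\boldsymbol\varepsilon\cdot\mathbf n)(\mathbf P-E\mathbf n)/t_p.$$

This is the reflection of $\boldsymbol\varepsilon$ along $\mathbf P-E\mathbf n$. For $s=2$ the reflection acts on both indices.

Identify $\mathbb R^4$ with the quaternions, taking $e_3=1$. The map to $\mathbb R^3$ in Section 2 is then right multiplication by $\bar{\mathbf n}$. Put $\Theta=m+\mathbf p-E\mathbf n$, so that $|\Theta|^2=2Et_p$, and write $\boldsymbol\varepsilon=\mathbf P\xi/E$ with $\xi$ imaginary. The reflection is $z\mapsto-\Theta\bar z\Theta/|\Theta|^2$. Since $\bar{\mathbf P}\Theta=-E\bar\Theta\mathbf n$, the composite map sends $\boldsymbol\varepsilon$ to $-\Theta\xi\Theta^{-1}$. Hence

$$\Phi=e^{-iEu-it_pr+i\mathbf p\cdot(\mathbf n\times\mathbf a)}\,U\xi, \tag{3.5}$$

where $U$ represents the rotation $\Theta$ in spin $s$. It is a version of the Melosh rotation [26].

Under $\delta\mathbf n=\boldsymbol\theta\times\mathbf n$ we have $\delta U=i\boldsymbol\theta\cdot\mathbf L\,U=-i\boldsymbol\phi\cdot\mathbf S\,U$, with

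$$\boldsymbol\phi=2\,\mathrm{Im}(\delta\Theta\,\Theta^{-1})=\boldsymbol\theta_\perp+\frac{\mathbf n\,(\boldsymbol\theta\cdot\mathbf p_\perp)-m\,\boldsymbol\theta\times\mathbf n}{t_p}.$$

Here $\perp$ means orthogonal to $\mathbf n$. This gives $t_p\,\mathbf JU=(\mathbf W-\lambda\mathbf p)U$. Including the exponential in eq. (3.5), and using $\mathbf Lt_p=i\mathbf n\times\mathbf p$, we find

$$\mathbf V\Phi=\big[\mathbf p\,Z+(\mathbf p\times\mathbf n)B\big]\Phi,\qquad B=t\,r. \tag{3.6}$$

To apply $\mathbf V$ a second time we need

$$[\mathbf V,Z]=-im\mathbf S_\perp+it^2\mathbf n\times\mathbf a,\qquad [\mathbf V,B]=i(\mathbf V-\mathbf W-t^2\mathbf a),$$

$$[V_i,(\mathbf p\times\mathbf n)_i]=2it\,\mathbf p\cdot\mathbf n.$$

The terms containing $\mathbf S_\perp$ and $\mathbf n\times\mathbf a$ cancel, leaving

$$\mathcal P\Phi=\big[(B+i)B\,\mathbf p_\perp^2+2itB\,\mathbf p\cdot\mathbf n\big]\Phi.$$

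Now $(B+i)B=t^2r^2$. Acting on $\Phi$, we may also replace $\mathbf p_\perp^2$ by $-g(t)$ and $\mathbf p\cdot\mathbf n$ by $E-t$. Therefore

$$\mathcal P\Phi=-t^2\big[r^2g+2ir(t-E)\big]\Phi=-t^2\,r\,g\,r\,\Phi,$$

which is eq. (3.1) at $M=0$.

### 3.2 Massless fields

At $m=0$ the five-dimensional field splits into decoupled four-dimensional fields of spins $\sigma=0,\dots,s$. Let $\psi_\sigma$ be the scalar field, $\phi_0$ or $\Psi_0$, or the counterpart of opposite chirality. Up to constants, the component of $\Omega$ with $|\lambda|=\sigma$ is $\partial_r^{s-\sigma}\psi_\sigma$.

For $s=1$ this is immediate. For $s=2$, write $H_{\mu5}=A_\mu$ and $H_{55}=\varphi$, and let $e_+\propto e_1+ie_2$. Then

$$\delta R_{k+k+}\propto\Psi_0,\qquad \delta R_{k+k5}\propto\nabla_kF_{k+}=\partial_r\phi_0,\qquad \delta R_{k5k5}\propto\partial_r^2\varphi.$$

The conformal part $\varphi g_{\mu\nu}$ of $H_{\mu\nu}$ does not contribute to the first of these.

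Teukolsky's equation [27], in the Kinnersley tetrad and the coordinates (2.4), is

$$\Big[\partial_r^{\sigma+1}\Delta\,\partial_r^{1-\sigma}+2iE\big(r^2\partial_r+(2\sigma+1)r\big)+2i(E\mathbf a^2-\mathbf a\cdot\mathbf J)\partial_r-\Lambda\Big]\psi_\sigma=0. \tag{3.7}$$

Here $\Delta=r^2-2Mr+\mathbf a^2$ and $\Lambda=(\mathbf J-E\mathbf a)^2-E^2y^2-2E\lambda y$. The usual separation constant is $\Lambda-\sigma(\sigma+1)$, and the spin weight is $-\lambda$.

Substitute $\psi_\sigma\propto\partial_r^\sigma\Phi$ and use

$$\partial_r^\sigma(r\partial_rr)\partial_r^{-\sigma}=r^2\partial_r+(2\sigma+1)r+\sigma^2\partial_r^{-1}.$$

Equation (3.7) becomes

$$\big[t\Delta t-2E\,rtr+2\mathbf a\cdot(\mathbf J-E\mathbf a)t+\Lambda-2E\lambda^2t^{-1}\big]\Phi=0.$$

At $m=0$ we have $\mathcal K=\Lambda$ and $\mathcal Q=E\lambda^2$. Since also $rt^2r=tr^2t$, this is eq. (3.1).

### 3.3 Massive fields in Kerr

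It remains to exclude terms that involve both $M$ and $m$. We do this by power counting, using the scaling of the Penrose limit [28].

**Degrees.** Let $\mathcal A$ be the algebra of matrix pseudodifferential operators in $r$ alone, with coefficients depending on $r$ and $\mathbf n$. Assign degrees as follows:

- elements of $\mathcal A$ have degree 0;
- $m$ and the two components $D_{1,2}$ of $\mathbf D=\mathbf L-E\mathbf a_\perp$ have degree 1;
- $E$ has degree 2.

Degrees add under composition, as upper bounds. The vector fields $D_{1,2}$ and $t$ span the four-dimensional vectors orthogonal to $k$, and $\ell=\partial_u-\frac12\partial_r$. So $k$, $e_i$ and $\ell$ have degrees 0, 1 and 2.

An operator of degree at most 2 has a unique normal form. It is $AE$ plus a symmetrically ordered polynomial of degree at most 2 in $D_1,D_2,m$, with all coefficients in $\mathcal A$ and placed on the left.

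The operator $\mathcal D$ has degree 2. To see this, write $\mathbf V=EZ\mathbf n+\mathbf V_1$, where $\mathbf V_1=m\,\mathbf n\times\mathbf S-t(\mathbf D+\mathbf S)-t^2\mathbf a$. Since $\mathbf n\cdot\mathbf V_1=\mathbf V_1\cdot\mathbf n=-tZ$,

$$\mathcal P=(m^2-2Et)Z^2+\mathbf V_1^2.$$

The coefficient of $E$ in $\mathcal D$ has leading symbol $-2t\Sigma$, so it is invertible.

**Counting powers of $M$.** For a set $I$ of lower frame indices, let $\nu(I)$ be the number of $\ell$'s minus the number of $k$'s. We say that a tensor linear in $H$ has *order* $d$ if its $I$ component contains $H_J$ only through operators of degree at most $d+\nu(I)-\nu(J)$. A negative degree means that the term is absent. A background tensor has order $d$ if its $I$ component vanishes whenever $d+\nu(I)<0$.

Orders add in products and are unchanged by contraction with $\eta$. A flat derivative raises the order by one. This is because the frame is constant along $k$, $\ell$ and $e_3$, while its derivative along $e_{1,2}$ changes $\nu$ by at most one.

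The tensor $k_Ak_B$ has only an $\ell\ell$ component, so it has order $-2$. The metric and its inverse are both linear in $M k_Ak_B$. Thus the field equations have order 2, and *their $M$-dependent part has order at most 0*. The same counting applies for $s=0,1$.

**Reduction to $\Phi$.** Consider $s=2$. The gauge $k^AH_{AB}=0$ can be reached, because the symbol $\xi_B\mapsto t\xi_B+P_B\,k\cdot\xi$ is invertible. The leading symbol of $\delta R_{AB}$ is proportional to

$$-P^2H_{AB}+2P_{(A}P^CH_{B)C}-P_AP_BH^C{}_C.$$

The equations $\delta R_{kk}=\delta R_{ki}=\delta R_{k\ell}=0$ therefore contain $H_{ii}$, $H_{\ell i}$ and $H_{\ell\ell}$, respectively, with leading coefficient proportional to $t^2$. By the counting above, the system is triangular. It expresses these components through the traceless part of $H_{ij}$, by operators of degrees 0, 1 and 2. The mass $M$ enters only in $H_{\ell\ell}$, and only at degree 0.

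The traceless part of $\delta R_{ij}=0$ then becomes a closed equation of degree 2. Its leading symbol is proportional to $g^{AB}P_AP_B$ times the identity, and its $M$-dependent part has degree 0.

The remaining equations hold automatically. The Bianchi identity is a homogeneous system for $\delta R_{ii}$, $\delta R_{\ell i}$ and $\delta R_{\ell\ell}$, and its symbol is triangular with diagonal entries proportional to $t$.

Finally, $\Omega_{ij}$ has order 2 and $\nu=-2$. In this gauge it is therefore an $M$-independent element of $\mathcal A$ acting on $H_{ij}$, with leading symbol proportional to $t^2$. We may thus trade the traceless part of $H_{ij}$ for $\Phi$.

For $s=1$, the gauge is $A_k=0$, the $k$ equation determines $A_\ell$, and the $\ell$ equation follows from the divergence identity. For $s=0$ there is nothing to eliminate. In every case the field equations reduce to

$$\mathcal R\Phi=0,$$

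where $\mathcal R$ has degree 2 and its $M$-dependent part lies in $\mathcal A$. In particular, that part does not depend on $m$.

**Uniqueness.** The coefficient of $E$ in $\mathcal R$ is invertible and independent of $M$ and $m$. Multiplying $\mathcal R$ on the left by an element of $\mathcal A$, we make it equal to the coefficient of $E$ in $\mathcal D$. Then

$$\mathcal D-\mathcal R=\mathcal O_0(m)+\mathcal O_1(M),\qquad \mathcal O_1(0)=0,$$

and neither term contains $E$ in its normal form.

An operator without $E$ that annihilates every solution must vanish. Indeed, its first nonzero symbol would be a matrix function of position and of $(t,D_1,D_2)$. Given these data, the mass-shell condition is linear in $E$ and can be solved for it. A WKB solution passes through that point with any chosen polarization, so the matrix is zero.

At $M=0$, Section 3.1 now gives $\mathcal O_0(m)=0$ for all $m$. At $m=0$, Section 3.2 gives $\mathcal O_1(M)=0$ for all $M$. Hence $\mathcal R=\mathcal D$, which establishes eq. (3.1).

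## 4 Scattering at every post-Minkowskian order

### 4.1 The classical limit

At fixed $E$, the operator $\mathcal K$ is elliptic and self-adjoint on the sphere. Therefore $\mathbf a\cdot\mathbf J$, $\mathcal K$ and $\mathcal Q$ have a complete set of joint eigenfunctions, and these do not depend on $M$. On each of them, eq. (3.1) is a scalar radial equation. Its Weyl symbol is $F+\frac12$, where

$$F(r,t)=g(t)r^2-2Mt^2r+\mathcal P(t)/t^2. \tag{4.1}$$

For $s=0$, the equation $F=0$ is the radial Hamilton–Jacobi equation of Kerr geodesics.

At large impact parameter, $F=0$ has an incoming branch with $t\to E+p$ and an outgoing branch with $t\to E-p$. They join at a turning point outside the horizon. Tunnelling to the horizon is invisible at every order in $\hbar$.

The WKB solution is $|\partial_tF|^{-1/2}\exp(-i\int t\,dr)$. Its outgoing phase minus its incoming phase at a large radius $R$ is $\int^R(t_{\rm in}-t_{\rm out})\,dr$, plus a constant. The relation between these waves and asymptotic states is independent of $M$, apart from a Coulomb phase depending only on $E$. In flat space the S-matrix is the identity. Therefore

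$$N=\int^R(t_{\rm in}-t_{\rm out})\,dr\;\Big|^{M}_{M=0} \tag{4.2}$$

at leading order in $\hbar$.

The higher WKB corrections are suppressed by powers of $\hbar^2$. Like eq. (4.2), they depend on $s$ only through the commuting coefficients of eq. (3.3). Those coefficients are polynomials in $\mathbf S$ whose form is independent of $s$. So $N$ is a single series in $\hbar$ and $\hbar\mathbf S$, valid for $s=0,1,2$ at once.

Terms of degree five or more in $\hbar\mathbf S$ reduce on these representations to lower-degree terms with explicit factors of $\hbar$. They do not affect the classical limit. Through $\mathcal O(a_1^4)$, spin interpolation thus gives eq. (4.2) with the operators replaced by classical variables.

To identify those variables, consider an outgoing wave with $\mathbf p=p\mathbf n$. Its transverse polarizations are unchanged by the reflection of Section 3.1. Its longitudinal polarization $(p,E\mathbf n,0)/m$ equals $e_3$ up to multiples of $P$ and $k$. Up to a sign, $\Phi$ is then the rest-frame polarization rotated by $-\pi/2$ about $\mathbf n$. This rotation turns $\mathbf S_\perp$ into $\mathbf n\times\mathbf S$. So $\mathbf W$ is the spatial Pauli–Lubanski vector and $\mathbf J$ is the angular momentum. With the covariant spin condition,

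$$\mathbf J=m(\beta\,\mathbf b\times\mathbf n+\omega\mathbf a_{1\perp}+a_{1\parallel}\mathbf n),\qquad \mathbf W=m^2(\mathbf a_{1\perp}+\omega a_{1\parallel}\mathbf n),\qquad \lambda=ma_{1\parallel}.$$

Now set

$$\frac tm=\tau=\omega+\beta x,\qquad c=\frac{\omega x+\beta}{\tau}. \tag{4.3}$$

Substitution into eq. (3.2) gives $\mathcal P/t^2=m^2\beta^2\rho^2$, where

$$\rho^2(x)=\big|\mathbf b+\mathbf n\times(c\,\mathbf a_1+x\,\mathbf a_2)\big|^2-(1-x^2)\Big(a_{2\parallel}+\frac{a_{1\parallel}}{\tau}\Big)^2. \tag{4.4}$$

The integral in eq. (4.2) is the area of the region $F<0$. It equals

$$m\beta\int dx\int_0^Rdr\;\theta\Big(z-x^2+\frac{2M\tau^2}{\beta^2r}-\frac{\rho^2}{r^2}\Big)\Big|_{z=1}, \tag{4.5}$$

with $x$ ranging over a neighborhood of $[-1,1]$. The parameter $z$ is auxiliary.

### 4.2 The PM expansion

The argument of the step function is linear in both $M$ and $z$. We may therefore replace $\partial_M^j$ by $(2\tau^2/\beta^2r)^j\partial_z^j$. At $M=0$ the radial integral starts at $r=\rho/\sqrt{z-x^2}$. For $j\ge2$ the cutoff can be removed, and the term of order $G^j$ is

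$$N_j=\frac{m\beta}{j!\,(j-1)}\Big(\frac{2M}{\beta^2}\Big)^j\,\partial_z^j\int_{-\sqrt z}^{\sqrt z}dx\,(z-x^2)^{\frac{j-1}2}\,\tau^{2j}\rho^{1-j}\,\Big|_{z=1}.$$

Each power of $a_1$ brings at most one inverse power of $\tau$. Through $\mathcal O(a_1^4)$, every term in the spin expansion of $\tau^{2j}\rho^{1-j}$ is therefore a polynomial in $x$. The remaining integrals are Beta functions, and we obtain

$$\boxed{\,N_j=\frac{\sqrt\pi\,m_1(Gm_2)^j}{(j-1)\,\Gamma(1+\frac j2)\,\beta^{2j-1}}\,\big\langle\tau^{2j}\rho^{1-j}\big\rangle_j+\mathcal O(a_1^5)\,} \tag{4.6}$$

The bracket is the linear functional on polynomials defined by

$$\langle x^{2l}\rangle_j=\frac{\Gamma(l+\frac12)}{\Gamma(l+1-\frac j2)},\qquad \langle x^{2l+1}\rangle_j=0. \tag{4.7}$$

For $j=1$ the radial integral is logarithmic. Dropping a term that depends only on the energy,

$$N_1=-\frac{Gm_1m_2}{\beta}\sum_\pm(\omega\pm\beta)^2\log\big|\mathbf b\pm\mathbf n\times(\mathbf a_1+\mathbf a_2)\big|,$$

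which is the result of ref. [1].

### 4.3 The black hole spin structure

At fixed $x$, the function $\rho$ depends on $\mathbf b$, $\mathbf a_{1\perp}$ and $\mathbf a_{2\perp}$ only through the vector $\mathbf b+\mathbf n\times(c\mathbf a_1+x\mathbf a_2)$. On any function of this vector, $\nabla_{\mathbf b}\cdot\nabla_{\mathbf a_i}$ is a multiple of $\mathbf n\cdot(\nabla_{\mathbf b}\times\nabla_{\mathbf b})$, which is zero.

Every $N_j$ is a linear superposition of such functions. Hence *eq. (2.3) holds for both spins at every PM order, through fourth order in $a_1$ and to all orders in $a_2$.* The mechanism is that, at each value of the radial momentum, each transverse spin displaces the impact parameter at right angles to itself.

The same structure is explicit in momentum space. In two dimensions $\nabla^2b^{-2\alpha}=4\alpha^2b^{-2\alpha-2}$, so

$$(b^2+\mu^2)^{-\alpha}={}_0F_1\big(\alpha;-\tfrac14\mu^2\nabla^2\big)\,b^{-2\alpha}.$$

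Let $\mathcal I_j$ be the nonanalytic part of the Fourier transform of $b^{1-j}$. For example, $\mathcal I_2=2\pi/|\mathbf q|$, $\mathcal I_3=-\pi\log\mathbf q^2$ and $\mathcal I_4=-2\pi|\mathbf q|$. For $j\geq2$, eq. (4.6) gives

$$\boxed{\,\mathcal M_j=\frac{4\sqrt\pi\,G^jm_1^2m_2^{j+1}\,\mathcal I_j}{(j-1)\,\Gamma(1+\frac j2)\,\beta^{2j-2}}\left\langle\tau^{2j}e^{i(cX_1+xX_2)}\,{}_0F_1\!\left(\frac{j-1}2;\,\frac{x^2-1}4\Big(Y_2+\frac{Y_1}\tau\Big)^2\right)\right\rangle_j\,} \tag{4.8}$$

up to terms of order $a_1^5$. Only $X_i$ and $Y_i$ appear.

### 4.4 Explicit results and comparisons

We label by $(l_1,l_2)$ the part of order $a_1^{l_1}a_2^{l_2}$. For the $(4,0)$ part, the bracket in eq. (4.8) is

$$\left\langle\tau^{2j-4}\left[\frac{(\omega x+\beta)^4}{24}X_1^4+\frac{(\omega x+\beta)^2(1-x^2)}{4(j-1)}X_1^2Y_1^2+\frac{(1-x^2)^2}{8(j^2-1)}Y_1^4\right]\right\rangle_j.$$

The first three cases are

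$$\mathcal M_2^{(4,0)}=\frac{\pi^2G^2m_1^2m_2^3}{12\beta^2|\mathbf q|}\Big[3\omega^2(5\omega^2-4)X_1^4-6(3\omega^2-2)X_1^2Y_1^2-Y_1^4\Big], \tag{4.9}$$

$$\mathcal M_3^{(4,0)}=-\frac{\pi G^3m_1^2m_2^4\log\mathbf q^2}{18\beta^4}\Big[(64\omega^6-88\omega^4+28\omega^2-1)X_1^4-6(8\omega^4-8\omega^2+1)X_1^2Y_1^2\Big], \tag{4.10}$$

$$\begin{aligned}\mathcal M_4^{(4,0)}=-\frac{\pi^2G^4m_1^2m_2^5|\mathbf q|}{960\beta^6}\Big[&5(1155\omega^8-2310\omega^6+1435\omega^4-280\omega^2+8)X_1^4\\&-10(315\omega^6-490\omega^4+195\omega^2-12)X_1^2Y_1^2\\&+(35\omega^4-30\omega^2+3)Y_1^4\Big].\end{aligned} \tag{4.11}$$

The last is a three-loop term beyond the orders computed in refs. [11, 16]. We have not compared eq. (4.10) with the ancillary files of those papers.

**Quartic order at 2PM.** In terms of the form factors of ref. [5], the coefficients of $X_1^4$, $X_1^2Y_1^2$ and $Y_1^4$ are $M_1$, $2M_1+\beta^2M_2$ and $M_1+\beta^2M_2+\beta^4M_3$. Equation (4.9) then gives

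$$M_1=\frac{m_2\omega^2(5\omega^2-4)}{4\beta^2},\qquad M_2=-\frac{m_2(5\omega^4-\omega^2-2)}{2\beta^4},\qquad M_3=\frac{m_2(15\omega^4+6\omega^2-13)}{12\beta^6}.$$

The values of $M_1$ and $M_3$ agree with the $m_2$ terms of ref. [5] at $d_0^{(4)}=0$. The version available to us prints the $m_2$ term of $M_2$ with the opposite sign. We read this as a misprint, since our $M_3$ is derived from our $M_2$ and agrees. After relabeling the bodies, the $(0,4)$ part of eq. (4.8) reproduces the $m_1$ terms of all three form factors.

**Mixed spins at 2PM.** We find

$$\mathcal M_2^{(1,1)}=\frac{2\pi^2G^2m_1^2m_2^3}{\beta^2|\mathbf q|}\Big[\omega(5\omega^2-3)Y_1Y_2-(20\omega^4-21\omega^2+3)X_1X_2\Big],$$

in agreement with eq. (12) of ref. [8].

**Aligned spins at 3PM.** Let $a_i$ be the spin components along the orbital angular momentum, with $a_+=a_1+a_2$ and $\tau_\pm=\omega\pm\beta$. Since $\langle f\rangle_3=\frac14\sum_\pm[\pm f'(\pm1)-f(\pm1)]$,

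$$N_3=\frac{m_1M^3}{6\beta^5}\sum_\pm\left[\frac{\pm6\beta\tau_\pm^5-\tau_\pm^6}{(b\pm a_+)^2}\mp\frac{2(a_1\tau_\pm^4+a_2\tau_\pm^6)}{(b\pm a_+)^3}\right]+\mathcal O(a_1^5).$$

Through quadratic order in spin, the angle $-\partial_bN_3/(m_1\beta)$ is $(M/b)^3$ times

$$\begin{aligned}&\frac{2(64\omega^6-120\omega^4+60\omega^2-5)}{3\beta^6}-\frac{4\omega(16\omega^4-20\omega^2+5)}{\beta^5}\,\frac{2a_1+3a_2}{b}\\&\quad+\frac{4(96\omega^6-160\omega^4+70\omega^2-5)}{\beta^6}\,\frac{a_+^2}{b^2}-\frac{8(16\omega^4-12\omega^2+1)}{\beta^4}\,\frac{a_1^2-a_2^2}{b^2}.\end{aligned}$$

This is the probe limit of the two-loop worldline result in eq. (17) of ref. [29], whose spin variables are $s_i=-a_i$.

## 5 The remaining contact term at fourth order in spin

Ref. [5] showed that the 2PM assumption leaves a single quartic deformation of the Compton amplitude. It is proportional to $d_0^{(4)}(w\cdot a_1)^4$, with $w^\mu=\frac12[4|\bar\sigma^\mu|3\rangle$. This is the on-shell form of the worldline operator $T_{\mu\nu\rho\sigma}a_1^\mu a_1^\nu a_1^\rho a_1^\sigma$, where $T$ is the Bel–Robinson tensor. Operators with three curvatures and no new length scale need at least six powers of spin, so they cannot contribute here.

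The undeformed theory is shift symmetric by Section 4.3. It therefore suffices to show that this operator breaks the symmetry at 3PM in a Schwarzschild background.

At order $a_1^4$ the operator acts to first order, along a geodesic with parallel-transported spin. Its integral over the orbit is proportional to

$$-ie^{-iN/2}\,\delta(e^{iN})\,e^{-iN/2}=\delta N-\tfrac1{24}[N,[N,\delta N]]+\dots,$$

provided the orbit is labeled by its data after half of the scattering map. The double commutator is of relative order $G^2$, so it does not contribute at 3PM. The half map rotates $\mathbf b$ through half the deflection angle, so that $\mathbf b$ points to the periapsis.

We need only the leading terms as $\beta\to0$ at each order in $M$. In that limit the spin does not precess, and the orbit is the Kepler hyperbola

$$\frac br=\cos\varphi+\epsilon+\mathcal O(\epsilon^2),\qquad \epsilon=\frac{M}{\beta^2b},$$

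with proper-time element $r^2d\varphi/(\beta b)$. For a slowly moving body in Schwarzschild,

$$T(a_1,a_1,a_1,a_1)\propto\frac{M^2}{r^6}\big(\mathbf a_1^4-6\mathbf a_1^2a_r^2+6a_r^4\big),$$

where $a_r$ is the radial component of the spin.

Take $a_{1\parallel}=0$. Let $a_b$ and $a_z$ be the components along $\mathbf b$ and along the orbital angular momentum, so that $a_r=a_b\cos\varphi$. Then

$$\begin{aligned}\delta N&\propto\frac{d_0^{(4)}M^2}{\beta b^5}\int d\varphi\,(\cos\varphi+\epsilon)^4\big(\mathbf a_1^4-6\mathbf a_1^2a_b^2\cos^2\varphi+6a_b^4\cos^4\varphi\big)\\&=\frac{d_0^{(4)}M^2}{\beta b^5}\left[\frac{3\pi}8\big(a_z^4-3a_z^2a_b^2\big)+\frac{16\epsilon}3\Big(a_z^4-\frac{14}5a_z^2a_b^2\Big)+\mathcal O(a_b^4,\epsilon^2)\right].\end{aligned} \tag{5.1}$$

Now apply $\nabla_{\mathbf b}\cdot\nabla_{\mathbf a_1}$ to $b^{-l}(a_z^4+\kappa a_z^2a_b^2+\kappa'a_b^4)$. The coefficient of $b^{-l-1}a_z^2a_b$ is $2(3-l)\kappa-12$. Shift symmetry therefore requires $\kappa=-6/(l-3)$.

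At 2PM we have $l=5$, and the required value $\kappa=-3$ is the one in eq. (5.1), as ref. [5] found. At 3PM we have $l=6$, which requires $\kappa=-2$, but eq. (5.1) has $\kappa=-14/5$. Relativistic corrections carry extra powers of $\beta^2$ and cannot cancel the mismatch identically in $\beta$.

We conclude that *the black hole spin structure assumption at 3PM forces $d_0^{(4)}=0$.* With that value it holds at every higher order in the probe limit.

## 6 Conclusion

We have reduced the scattering of a spinning black-hole probe in Kerr to the single function $\rho(x)$ of eq. (4.4). Through fourth order in the probe spin, any PM coefficient follows by expanding a polynomial and applying eq. (4.7). The spin structure assumed in ref. [5] is a consequence of the form of $\rho$ and holds to all orders in $G$. Conversely, imposing it through 3PM selects a unique member of the quartic family of Compton amplitudes found there.

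Our result has two limits. It concerns the probe sector, and shift symmetry is known to fail at first order in the mass ratio at 3PM [10, 11]. It also stops at fourth order in the probe spin, which is all that fields with $s\le2$ determine.

Equation (4.8) can be expanded further, but at 2PM it develops a pole at $\tau=0$ at order $a_1^5$. This is the order at which the spurious pole of the Compton amplitude appears. We make no claim that those terms describe a black hole. Whether any local completion at fifth order in spin is shift symmetric at 3PM remains open.

## A Commutativity of the angular operators

Axial symmetry implies that $\mathbf a\cdot\mathbf J$ commutes with $\mathcal K$ and $\mathcal Q$. Define $\mathbf C=p^2\lambda\mathbf n-E\mathbf W$. Then $\mathcal Q=\mathbf W\cdot\mathbf J+\mathbf a\cdot\mathbf C$. Up to terms that commute with $\mathcal Q$, we also have $\mathcal K=\mathbf J^2-2\mathbf a\cdot\mathbf W-p^2y^2$.

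We expand $[\mathcal K,\mathcal Q]$ in powers of $\mathbf a$. The term of order zero vanishes because $\mathbf W\cdot\mathbf J$ is a scalar. The cubic term vanishes because $\mathbf C$ contains no derivatives.

At first order, use $[W_i,W_j]=-i\epsilon_{ijk}C_k$ and the fact that $\mathbf W$ and $\mathbf C$ are vectors under $\mathbf J$. These give

$$[\mathbf J^2,C_i]=-i\epsilon_{ijk}\{J_j,C_k\}=2[W_i,\mathbf W\cdot\mathbf J],$$

so the linear term $[\mathbf J^2,\mathbf a\cdot\mathbf C]-2[\mathbf a\cdot\mathbf W,\mathbf W\cdot\mathbf J]$ vanishes.

The quadratic term is $-p^2\big([y^2,\mathbf W\cdot\mathbf J]+2[\mathbf a\cdot\mathbf W,\lambda y]\big)$. It vanishes because

$$[y^2,\mathbf W\cdot\mathbf J]=2imy\,\mathbf a\cdot\mathbf S_\perp,\qquad [\mathbf a\cdot\mathbf W,\lambda y]=-imy\,\mathbf a\cdot\mathbf S_\perp.$$
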